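\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\pomodfin}{\mathcal{P}(\gw)/\fin}
\newcommand{\trace}{\mathit{tr}}
\newcommand{\qi}{Q_{\trace(I)}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Forcing with quotients beyond continuous reading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
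We determine exactly when the quotient by the trace of a $\gs$-ideal is a proper forcing, and show that it is then the iteration of a forcing with Borel sets and a $\gs$-closed forcing. For a modified trace, the same conclusion holds for every proper forcing of Borel sets modulo a $\gs$-ideal.
\end{abstract}

\section{Introduction}

A $\gs$-ideal $I$ on a Polish space gives rise to the forcing $P_I$ of $I$-positive Borel sets, and an ideal $J$ on a countable set to the forcing $Q_J$ of $J$-positive sets, both ordered by inclusion. Forcings of the first kind have a well developed theory \cite{z}. Hru\v s\'ak and Zapletal \cite{hz} carried part of it over to the second kind by means of a notion of Brendle \cite{by}. Throughout, $X$ is $2^\gw$ or $\gw^\gw$, and $T$ is the corresponding tree $2^{<\gw}$ or $\gw^{<\gw}$.

\begin{definition}
For $a\subset T$ and $x\in X$ put $a(x)=\{n:x\rest n\in a\}$ and $\pi(a)=\{x\in X:a(x)\text{ is infinite}\}$. The \emph{trace} of a $\gs$-ideal $I$ on $X$ is the ideal $\trace(I)=\{a\subset T:\pi(a)\in I\}$.
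\end{definition}

Let $\dot r$ be the name for the $P_I$-generic point. The \emph{remainder} $\dot R$ is the $P_I$-name for the subalgebra $\{a(\dot r)/\fin:a\in V\}$ of $\pomodfin$. We say that $\qi$ is \emph{naturally isomorphic} to $P_I*\dot R$ if the map
$$\iota(a)=\langle\pi(a),\,a(\dot r)/\fin\rangle$$
is a dense embedding, where $P_I$ is replaced by its completion. The main theorem of \cite{hz} assumes that $P_I$ is proper and has the continuous reading of names. It concludes that $\qi$ is proper and naturally isomorphic to $P_I*\dot R$, and that $\dot R$ is $\aleph_0$-distributive.

We weaken the hypothesis to a necessary and sufficient one, and strengthen the conclusion. Call $I$ \emph{$G_\gd$-dense} if for every $I$-positive Borel set $B$ there is an $I$-positive $G_\gd$ set $A$ with $A\setminus B\in I$. The \emph{Baire one reading of names} is defined like the continuous reading, with functions of Baire class one in place of continuous functions.

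\begin{theorem}\label{main}
Every trace ideal is the trace of a $G_\gd$-dense $\gs$-ideal. A $\gs$-ideal $I$ on $X$ is $G_\gd$-dense if and only if $\qi$ is naturally isomorphic to $P_I*\dot R$, and for such $I$ the following are equivalent:
\begin{enumerate}
\item $\qi$ is proper;
\item $P_I$ is proper and has the Baire one reading of names;
\item $P_I$ is proper and forces $\dot R$ to be $\gs$-closed;
\item $P_I$ is proper and forces $\dot R$ to be $\aleph_0$-distributive.
\end{enumerate}
\end{theorem}

Condition (2) holds whenever $P_I$ is proper and closed sets are dense in it. This covers the eventually different real forcing, which does not have the continuous reading of names in any presentation \cite{z}; see also \cite{sabok}.

If the trace may be modified, no assumption beyond properness is needed. For an ideal $K$ on $\gw$ put $\pi_K(a)=\{x\in X:a(x)\notin K\}$, and let $\trace_K(I)$ consist of those $a\subset T$ for which $\pi_K(a)$ has no $I$-positive Borel subset. Thus $\trace_{\fin}(I)=\trace(I)$. Let $\dot R_K$ name the algebra $\{a(\dot r)/K:a\in V\}$. The natural map is now $\iota_K(a)=\langle\|a(\dot r)\notin K\|,\,a(\dot r)/K\rangle$.

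\begin{theorem}\label{universal}
There is a coanalytic ideal $K$ on $\gw$ with the following property. If $I$ is any $\gs$-ideal on $X$ such that $P_I$ is proper, then $\trace_K(I)$ is an ideal, $Q_{\trace_K(I)}$ is proper and naturally isomorphic to $P_I*\dot R_K$, and $\dot R_K$ is forced to be $\gs$-closed.
\end{theorem}

Since every Polish space is Borel isomorphic to a Borel subset of $X$, this regularly embeds every proper $P_I$ into a proper $Q_J$, as asked in \cite[Question 5.3]{hz}. The point is that $J$ is explicitly defined from $I$; some $J$ could be obtained from Sikorski's extension theorem. The last theorem identifies the remainder under CH and marks the limits of the first two.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Under CH, the $\gs$-closed remainders in Theorems~\ref{main} and~\ref{universal} are forced to be equivalent to $\pomodfin$.
\item If $\mathfrak p>\aleph_1$ and $I$ is the ideal of the eventually different real forcing, then $\qi$ is proper but not equivalent to $P_I*\pomodfin$.
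\item There is a $G_\gd$-dense $\gs$-ideal $I$ such that $P_I$ is equivalent to the Cohen forcing, $\trace(I)$ is $F_{\gs\gd}$, and $\qi$ is equivalent to $\mathrm{Coll}(\gw,\fc)$.
\item The ideal $K$ in Theorem~\ref{universal} cannot be Borel.
\end{enumerate}
\end{theorem}

In particular, the remainders for the meager and null ideals, the subject of \cite[Question 5.1]{hz}, are $\gs$-closed, and under CH they are equivalent to $\pomodfin$. We do not decide whether CH is needed for these two ideals. Also, when the Baire one reading fails we obtain improperness in ZFC, but in general we obtain a collapse of $\aleph_1$ only under CH.

Besides \cite{hz}, the closest earlier work concerns particular quotients. Balcar, Hern\'andez-Hern\'andez and Hru\v s\'ak \cite{bhh} analyzed the quotient by the nowhere dense sets of rationals. Kurili\'c and Todor\v cevi\'c \cite{kt} showed that the quotient by the scattered sets of rationals is the Sacks forcing followed by a $\gs$-closed forcing, which under CH is equivalent to $\pomodfin$. Campero-Arena, Guzm\'an, Hru\v s\'ak and Meza-Alc\'antara \cite{cghm} proved from large cardinals that a quotient by a Borel ideal which adds no reals has a dense $\gs$-closed subset. The equivalence of (3) and (4) in Theorem~\ref{main} is similar in spirit, but it concerns the remainder and needs neither definability nor large cardinals. The ideal $K$ rests on the classical description of Baire functions as limits along iterated Fr\'echet filters; see Kat\v etov \cite{katetov} and Debs and Saint Raymond \cite{ds}.

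For general notation see \cite{jech}. We write $A\subset_I B$ for $A\setminus B\in I$, and $[t]$ for the basic open set given by $t\in T$. The symbols $\subset^*$ and $=^*$ mean inclusion and equality modulo finite sets. Two forcings are equivalent if their completions are isomorphic, and a Boolean algebra is $\gs$-closed if every decreasing $\gw$-sequence of nonzero elements has a nonzero lower bound. Analytic and coanalytic sets are reinterpreted in generic extensions, and $\mathbf\Pi^1_1$ absoluteness is used without comment.

We need some standard facts from \cite[Chapter 2]{z}. For a Borel set $D$ and $B\in P_I$, $B\Vdash\dot r\in D$ if and only if $B\subset_I D$. If $P_I$ is proper and $B\in P_I$, then the points of $B$ generic over a given countable elementary submodel containing $I$ and $B$ form a positive Borel set. For proper $P_I$ this has three consequences.
\begin{enumerate}
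\item[(P1)] If the sets $\cD_n\subset P_I$ are predense, there are a condition $C\subset B$ and sets $D_{n,k}\in\cD_n$ such that $C\subset\bigcup_kD_{n,k}$ for all $n$.
\item[(P2)] If $\dot a_n$ are names for ground model subsets of $T$, there are a condition $C\subset B$, sets $a_{n,k}\subset T$ and Borel functions $h_n:X\to\gw$ such that $C\Vdash\dot a_n=a_{n,h_n(\dot r)}$ for all $n$.
\item[(P3)] If $A$ is analytic and $B\Vdash\dot r\in A$, then $A$ has a positive Borel subset.
\end{enumerate}
For (P2), apply (P1) to the conditions deciding $\dot a_n$, and let $h_n(x)$ be the least $k$ with $x\in D_{n,k}$, or $0$ if there is none.

\section{The Baire one reading of names}

\begin{definition}
The forcing $P_I$ has the \emph{Baire one reading of names} if for every $B\in P_I$ and every Borel $f:B\to2^\gw$ there is a condition $C\subset B$ such that $f\rest C$ is of Baire class one, that is, preimages of open sets are relatively $F_\gs$ in $C$.
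\end{definition}

\noindent We always use the property in the following form.

\begin{claim}\label{restate}
$P_I$ has the Baire one reading of names if and only if for every $B\in P_I$ and all Borel sets $D_n$, $n\in\gw$, there is a condition $C\subset B$ in which all the sets $D_n\cap C$ are relatively $F_\gs$.
\end{claim}

\begin{proof}
From left to right, use the function with $f(x)(n)=1$ exactly when $x\in D_n$. From right to left, let the $D_n$ list the $f$-preimages of the basic open sets.
\end{proof}

The trace of $I$ depends only on the $G_\gd$ sets in $I$, since each $\pi(a)$ is $G_\gd$. The next claim therefore proves the first sentence of Theorem~\ref{main}.

\begin{claim}\label{normal}
For every $\gs$-ideal $I$ on $X$ there is a $G_\gd$-dense $\gs$-ideal $\hat I$ containing the same $G_\gd$ sets as $I$.
\end{claim}

\begin{proof}
Let $P$ be the poset of $I$-positive $G_\gd$ sets. By $\gs$-additivity, a condition covered by a family of basic open sets has an extension contained in one of them. Hence $P$ adds a point $\dot s\in X$, and every condition forces $\dot s$ into each of its open supersets. So $A\Vdash\dot s\in A$ for all $A\in P$. Let $\hat I$ consist of the subsets of those Borel sets which are forced not to contain $\dot s$. This is a $\gs$-ideal disjoint from $P$.

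Suppose $A=\bigcap_nO_n\in I$, where the $O_n$ are open. For any $A'\in P$, one of the $G_\gd$ sets $A'\setminus O_n$ is positive, and it forces $\dot s\notin A$. So $A\in\hat I$, and the two ideals agree on $G_\gd$ sets.

Finally let $B\notin\hat I$ be Borel, and let $A\in P$ force $\dot s\in B$. If some $A'\in P$ forced $\dot s\in A\setminus B$, it would force $\dot s\in A\cap A'$. Then $A\cap A'$ would be $\hat I$-positive, hence $I$-positive, hence a common extension of $A$ and $A'$. This is absurd, so $A\setminus B\in\hat I$.
\end{proof}

\begin{example}
If $P_I$ is proper and has the continuous reading of names, then it has the Baire one reading, and $I$ is $G_\gd$-dense by the last claim of \cite[Section 2]{hz}. So Theorem~\ref{main} contains the main theorem of \cite{hz}.
\end{example}

\begin{example}\label{closed}
Suppose that $P_I$ is proper and for every $B\in P_I$ there is a positive closed set $F\subset_I B$. Then $I$ is $G_\gd$-dense and $P_I$ has the Baire one reading of names.
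\end{example}

\begin{proof}
The first assertion is clear. Let $B\in P_I$ and Borel sets $D_n$ be given. For each $n$, the positive closed sets $F$ with $F\subset_ID_n$ or $F\cap D_n\in I$ are predense. By (P1), some condition $C\subset B$ is covered, for each $n$, by countably many such sets $F_{n,k}$. For all $n,k$ remove from $C$ whichever of $F_{n,k}\setminus D_n$ and $F_{n,k}\cap D_n$ belongs to $I$. Afterwards $D_n\cap C=C\cap\bigcup\{F_{n,k}:F_{n,k}\subset_ID_n\}$.
\end{proof}

Given a forcing $P$ and a name $\dot s$ for a point of $X$, the \emph{associated} $\gs$-ideal $I$ is generated by the Borel sets forced not to contain $\dot s$. The map $B\mapsto\|\dot s\in B\|$ embeds the Borel sets modulo $I$ into the completion of $P$. Say that a Borel set $B_p$ \emph{represents} $p\in P$ if $\|\dot s\in B_p\|=p$. If all conditions are represented, then $P$ is equivalent to $P_I$, with $\dot s$ corresponding to $\dot r$, and the sets $B_p$ are dense in $P_I$ modulo $I$.

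\begin{example}\label{ed}
The eventually different real forcing $\mathbb E$ consists of pairs $\langle s,F\rangle$ with $s\in\gw^{<\gw}$ and $F\subset\gw^\gw$ finite. Here $\langle t,F'\rangle\leq\langle s,F\rangle$ if $s\subset t$, $F\subset F'$, and $t(n)\neq f(n)$ whenever $f\in F$ and $|s|\leq n<|t|$. This forcing is c.c.c., and $\langle s,F\rangle$ is represented by the closed set
$$\{x\in[s]:\forall f\in F\ \forall n\geq|s|\ x(n)\neq f(n)\}.$$
Indeed, $\langle s,F\rangle$ forces the generic point into this set, and any condition which does so is compatible with $\langle s,F\rangle$. So Example~\ref{closed} applies to the associated ideal.

It also applies to the other forcings for which the continuous reading is shown to fail in \cite[Section 2]{hz}. A condition $\langle t,a\rangle$ of the Prikry forcing $P(J)$ is represented by the closed set $\{x\subset\gw:t\subset x,\ x\cap a\subset t\}$, and compact sets are dense in the Stepr\=ans forcing.
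\end{example}

\section{Proof of Theorem~\ref{main}}

We begin with two constructions on the tree $T$ which involve no ideal.

\begin{claim}\label{diag}
\begin{enumerate}
\item If $c_0\supset c_1\supset\dots$ are subsets of $T$, there is $d\subset c_0$ such that $\pi(d)=\bigcap_n\pi(c_n)$ and $d(x)\subset^*c_n(x)$ for all $x\in X$ and $n\in\gw$.
\item If $a\subset T$ and $A\subset X$ is $G_\gd$, there is $d\subset a$ with $\pi(d)=\pi(a)\cap A$.
\end{enumerate}
\end{claim}

\begin{proof}
Define $d$ by recursion on the length of nodes: if exactly $k$ proper initial segments of $t$ are in $d$, then $t\in d$ if and only if $t\in c_k$. Fix $x\in X$. All elements of $d(x)$ except possibly the first $n$ belong to $c_n(x)$. This gives $d(x)\subset^*c_n(x)$ and $\pi(d)\subset\bigcap_n\pi(c_n)$. If $d(x)$ has exactly $k$ elements, then no number above all of them is in $c_k(x)$, so $x\notin\pi(c_k)$. This proves (1).

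Item (2) is essentially \cite[Claim 3.2]{hz}. Write $A$ as a decreasing intersection of open sets $O_n$ and apply (1) to $c_n=\{t\in a:[t]\subset O_n\}$.
\end{proof}

\begin{claim}\label{mix}
Let $F_j\subset X$ be closed and $a_j\subset T$, for $j\in\gw$. There is $c\subset T$ such that $c(x)=^*a_j(x)$ whenever $j$ is the least number with $x\in F_j$.
\end{claim}

\begin{proof}
Let $j(t)$ be the least $j$ with $[t]\cap F_j\neq\emptyset$, or $0$ if there is none, and put $c=\{t:t\in a_{j(t)}\}$. If $j$ is least with $x\in F_j$, then some neighborhood of $x$ misses all $F_i$ with $i<j$. So $j(x\rest m)=j$ for all large $m$.
\end{proof}

Now fix a $\gs$-ideal $I$ on $X$ and write $Q=\qi$.

\begin{claim}\label{factor}
The map $\iota$ is a dense embedding if and only if $I$ is $G_\gd$-dense.
\end{claim}

\begin{proof}
The map preserves order. A common extension of $\iota(a)$ and $\iota(b)$ forces $(a\cap b)(\dot r)$ to be infinite, so that $a\cap b\in Q$. Hence $\iota$ preserves incompatibility.

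Suppose $I$ is $G_\gd$-dense. Any condition of $P_I*\dot R$ has an extension of the form $\langle B,a(\dot r)/\fin\rangle$ with $a\subset T$ and $B\subset\pi(a)$. Take a positive $G_\gd$ set $A\subset_IB$ and a set $d\subset a$ with $\pi(d)=\pi(a)\cap A$. Then $d\in Q$ and $\iota(d)$ is a further extension. Conversely, if $\iota(a)\leq\langle B,1\rangle$, then $\pi(a)$ is a positive $G_\gd$ set with $\pi(a)\subset_IB$.
\end{proof}

By Claim~\ref{diag}, a decreasing sequence of nonzero elements of the remainder has a nonzero lower bound as soon as it is given by a ground model sequence of subsets of $T$. The Baire one reading ensures that every sequence is so given.

\begin{claim}\label{sigmaclosed}
If $P_I$ is proper and has the Baire one reading of names, then it forces $\dot R$ to be $\gs$-closed.
\end{claim}

\begin{proof}
Let $\dot a_n$ be names for ground model subsets of $T$, and let $B$ force the sets $\dot a_n(\dot r)$ to be infinite and $\subset^*$-decreasing. Take $C$, $a_{n,k}$ and $h_n$ as in (P2). By Claim~\ref{restate} we may shrink $C$ and find closed sets $F_{n,k,m}$ with
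$$C\cap h_n^{-1}\{k\}=C\cap\bigcup_mF_{n,k,m}\qquad\text{for all }n,k.$$
For each $n$, apply Claim~\ref{mix} to an enumeration of the pairs $\langle F_{n,k,m},a_{n,k}\rangle$, $k,m\in\gw$, and call the resulting set $c_n$. If $x\in C$, then $x$ lies in some $F_{n,k,m}$, and only in sets with $k=h_n(x)$. So $c_n(x)=^*a_{n,h_n(x)}(x)$, and therefore $C\Vdash c_n(\dot r)=^*\dot a_n(\dot r)$. This remains true when $c_n$ is replaced by $c_0\cap\dots\cap c_n$, so assume that the sets $c_n$ decrease. Take $d$ from Claim~\ref{diag}(1). Then $C$ forces $\dot r\in\bigcap_n\pi(c_n)=\pi(d)$ and $d(\dot r)\subset^*\dot a_n(\dot r)$ for all $n$.
\end{proof}

For the converse, we extract $F_\gs$ definitions from a condition of $Q$ below which certain countable sets are predense.

\begin{claim}\label{converse}
Suppose that $I$ is $G_\gd$-dense and $P_I$ does not have the Baire one reading of names. Then some condition of $Q$ forces that there is a countable subset of $Q$ not covered by any countable set of the ground model. Under CH this condition collapses $\aleph_1$.
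\end{claim}

\begin{proof}
Let $B$ and $D_n$, $n\in\gw$, violate the criterion of Claim~\ref{restate}, and take $a\in Q$ with $\pi(a)\subset_IB$. Call $c\in Q$ \emph{$n$-inner} if $\pi(c)\subset_ID_n$, and \emph{$n$-outer} if $\pi(c)\cap D_n\in I$. By Claim~\ref{factor}, the conditions of these two kinds form a dense set $\cD_n$. Let $\dot c_n$ name an element of $\cD_n$ in the generic filter. We show that $a$ forces $\{\dot c_n:n\in\gw\}$ to be the required set.

Otherwise there are a condition $b\subset a$ and, for each $n$, a set $\{c_{n,k}:k\in\gw\}\subset\cD_n$ which is predense below $b$. Put
$$E_n=\bigcap_m\pi\Big(b\setminus\bigcup_{k<m}c_{n,k}\Big).$$
Claim~\ref{diag}(1) gives $d\subset b$ with $\pi(d)=E_n$ and $\pi(d\cap c_{n,k})=\emptyset$ for all $k$. By predensity $d$ is not a condition, so $E_n\in I$.

Remove from $B\cap\pi(b)$ all the sets $E_n$, the sets $\pi(c_{n,k})\setminus D_n$ for $n$-inner $c_{n,k}$, and the sets $\pi(c_{n,k})\cap D_n$ for $n$-outer $c_{n,k}$. What remains is a positive Borel set $C\subset B$. We claim that for $x\in C$,
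$$x\in D_n\iff\exists m\quad b(x)\setminus m\subset\bigcup\{c_{n,k}(x):k<m,\ c_{n,k}\text{ is $n$-inner}\}.$$
Suppose $x\in D_n$. As $x\notin E_n$, the set $b(x)$ is almost covered by finitely many of the sets $c_{n,k}(x)$, and those coming from $n$-outer conditions are finite. So the right side holds. Conversely, if it holds, then since $b(x)$ is infinite, $x\in\pi(c_{n,k})$ for some $n$-inner $c_{n,k}$. Hence $x\in D_n$.

For fixed $m$ the inclusion on the right is a closed condition on $x$. So all the sets $D_n\cap C$ are relatively $F_\gs$ in $C$, a contradiction. The last assertion follows because $|Q|=\aleph_1$ under CH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Claims~\ref{normal} and~\ref{factor}, only the equivalence of (1)--(4) remains. Claim~\ref{sigmaclosed} shows that (2) implies (3). Item (3) implies (4), and it implies (1) because an iteration of two proper forcings is proper. Under either (1) or (4), the forcing $P_I$ is proper, and in the $Q$-extension every countable subset of the ground model is covered by a countable set of the ground model. So (2) follows by Claim~\ref{converse}.
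\end{proof}

We next compare the remainder with $\pomodfin$ of the $P_I$-extension.

\begin{proposition}\label{ch}
Assume CH and let $P_I$ be proper. In the $P_I$-extension, every atomless $\gs$-closed Boolean algebra of size at most $\fc$ is equivalent to $\pomodfin$. This applies to the remainder whenever it is $\gs$-closed.
\end{proposition}

\begin{proof}
CH persists, since $\aleph_1$ is preserved and every new real is the image of the generic point under a ground model Borel function. The rest is standard. Such an algebra has antichains of size $\aleph_1$ below each nonzero element. A recursion of length $\gw_1$ then produces refining maximal antichains whose union is dense and isomorphic to the tree of sequences in $\gw_1^{<\gw_1}$ of successor length. So all these algebras are equivalent, and $\pomodfin$ is one of them. The remainder is atomless: if $a'$ consists of the nodes of $a$ with an even number of proper initial segments in $a$, then $a'(x)$ contains every other element of $a(x)$.
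\end{proof}

The following example shows that CH cannot be omitted, and proves Theorem~\ref{sharp}(2). The compactness argument in it is Miller's \cite{miller81}.

\begin{example}\label{edremainder}
Assume $\mathfrak p>\aleph_1$ and let $I$ be the ideal associated with $\mathbb E$. Then $\qi$ is proper and preserves $\aleph_2$, while $P_I*\pomodfin$ collapses $\aleph_2$.
\end{example}

\begin{proof}
Brendle \cite{brendle} showed that $\mathbb E$ adds a Luzin set. So $\mathfrak h\leq\mathrm{non}(\mathcal M)=\aleph_1$ in the extension, where also $\fc\geq\aleph_2$. The forcing $\pomodfin$ collapses $\fc$ to $\mathfrak h$ \cite{bps}, and the second assertion follows.

Properness follows from Example~\ref{ed} and Theorem~\ref{main}. To see that $\aleph_2$ is preserved, it is enough to show that in the $\mathbb E$-extension every centered family of $\aleph_1$ elements of the remainder has a nonzero lower bound. Let $\dot y_\ga$, $\ga\in\gw_1$, be names for such a family; we may assume that the trivial condition forces it to be centered. Fix $\ga$, and take a countable maximal antichain of conditions $p_j\in\mathbb E$ and sets $a_j$ with $p_j\Vdash\dot y_\ga=a_j(\dot r)/\fin$. The generic point lies in exactly one of the closed sets representing the $p_j$. So Claim~\ref{mix} gives $c_\ga\subset T$ with $\Vdash\dot y_\ga=c_\ga(\dot r)/\fin$. For finite $H\subset\gw_1$ put $c_H=\bigcap_{\ga\in H}c_\ga$, with $c_\emptyset=T$. Each $c_H(\dot r)$ is forced to be infinite.

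Call $w\subset T$ \emph{$(s,k)$-large} if for every $F\subset\gw^\gw$ of size at most $k$ there is $t\in w$ with $|t|>k$ and $\langle t,F\rangle\leq\langle s,F\rangle$. By genericity, $w(\dot r)$ is forced to be infinite exactly when $w$ is $(s,k)$-large for all $s$ and $k$. Moreover, every $(s,k)$-large set has a finite $(s,k)$-large subset. Indeed, give $\gw$ the cofinite topology and $(\gw^\gw)^k$ the product topology, which is compact. For each $t$, the tuples enumerating a set $F$ with $\langle t,F\rangle\leq\langle s,F\rangle$ form an open set, and we can pass to a finite subcover.

Consider the $\gs$-centered poset of pairs $\langle w,H\rangle$, where $w\subset T$ and $H\subset\gw_1$ are finite, and $\langle w',H'\rangle\leq\langle w,H\rangle$ if $w\subset w'$, $H\subset H'$ and $w'\setminus w\subset c_H$. For each $\ga$ the pairs with $\ga\in H$ are dense. By the last paragraph, for each $s,k$ the pairs in which $w$ is $(s,k)$-large are dense. Since $\mathfrak p>\aleph_1$, Bell's theorem \cite{bell} provides a filter meeting these $\aleph_1$ dense sets. Let $d$ be the union of its first coordinates. Then $d\subset^*c_\ga$ for all $\ga$, and $d(\dot r)$ is forced to be infinite. So $d(\dot r)/\fin$ is the required lower bound.
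\end{proof}

We close the section with Theorem~\ref{sharp}(3). It shows that the properness of $P_I$ alone is not enough for the ordinary trace, even for a presentation of the Cohen forcing.

\begin{example}\label{cohen}
Partition $\gw$ into infinite sets $A_n$. Let $P=2^{<\gw}\times2^{<\gw}$, with $\langle t',u'\rangle\leq\langle t,u\rangle$ if $t\subset t'$, $u\subset u'$, and $t'(m)=0$ whenever $|t|\leq m<|t'|$ and $m\in A_n$ for some $n<|u|$ with $u(n)=0$. Let $I$ be the $\gs$-ideal on $2^\gw$ associated with the union $\dot s$ of the first coordinates in the generic filter. Then $I$ is $G_\gd$-dense, $P_I$ is equivalent to the Cohen forcing, $\trace(I)$ is $F_{\gs\gd}$, and $\qi$ is equivalent to $\mathrm{Coll}(\gw,\fc)$.
\end{example}

\begin{proof}
Let $G_n$ be the $G_\gd$ set of points taking the value $1$ infinitely often on $A_n$. For $n<|u|$, the condition $\langle t,u\rangle$ forces $\dot s\in G_n$ if $u(n)=1$, and $\dot s\notin G_n$ otherwise. It is represented by the $G_\gd$ set of those $x\in[t]$ which lie in $G_n$ when $u(n)=1$ and vanish on $A_n\setminus|t|$ when $u(n)=0$. Indeed, it forces $\dot s$ into this set, and any condition with longer coordinates which does so extends it. So $I$ is $G_\gd$-dense and $P_I$ is equivalent to the countable atomless poset $P$. A set $a$ is $\trace(I)$-positive if and only if
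$$\exists p\in P\ \forall q\leq p\ \forall k\ \exists\langle t,u\rangle\leq q\ \exists j\ (k\leq j\leq|t|\text{ and }t\rest j\in a),$$
so the trace is $F_{\gs\gd}$.

Fix an almost disjoint family $\{Y_\xi:\xi\in\fc\}$ of infinite subsets of $\gw$. Let $N_n(t)$ be the number of $m\in A_n\cap|t|$ with $t(m)=1$, and put $a_{n,\xi}=\{t:N_n(t)\in Y_\xi\}$. For $\xi\neq\eta$ the set $\pi(a_{n,\xi}\cap a_{n,\eta})$ is disjoint from $G_n$. So in the $\qi$-extension, the pairs $\langle n,\xi\rangle$ such that $\dot r\in G_n$ and $a_{n,\xi}$ is in the generic filter form a partial function from $\gw$ to $\fc^V$. We show that it is onto.

Let $b\in\qi$ and $\xi\in\fc$. Take $\langle t_0,u_0\rangle\in P$ forcing $b(\dot s)$ to be infinite, and put $n=|u_0|$. We claim that $\langle t_0,u_0\conc1\rangle$ forces $(b\cap a_{n,\xi})(\dot s)$ to be infinite. Let $\langle t,u\rangle$ extend this condition and let $k\in\gw$. Lengthening $t$, with new ones only in $A_n$, we may assume that $|t|>k$ and $N_n(t)\in Y_\xi$. Let $u'$ be $u$ with its value at $n$ changed to $0$. Still $\langle t,u'\rangle\leq\langle t_0,u_0\rangle$, so there is $v\in b$ with $\langle v,u'\rangle\leq\langle t,u'\rangle$. Then $N_n(v)=N_n(t)$, so $v\in b\cap a_{n,\xi}$. Also $\langle v,u\rangle\leq\langle t,u\rangle$, and the claim follows.

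Hence $\pi(b\cap a_{n,\xi})\cap G_n$ is positive. By Claim~\ref{diag}(2) it equals $\pi(d)$ for some $d\subset b\cap a_{n,\xi}$, and $d$ forces our function to map $n$ to $\xi$. Finally, a forcing of size $\fc$ which makes $\fc$ countable is equivalent to $\mathrm{Coll}(\gw,\fc)$ \cite[Lemma 26.7]{jech}.
\end{proof}

\section{The trace along a coanalytic ideal}

The ordinary trace takes limits along the Fr\'echet filter, and so it reaches only functions of Baire class one. To prove Theorem~\ref{universal} we use an ideal along which all Borel functions are limits.

Let $S=\gw^{<\gw}$, and for $y\subset S$ and $i\in\gw$ put $(y)_i=\{u\in S:i\conc u\in y\}$. Let $K_0=\{\emptyset\}$. For $0<\ga<\gw_1$ let $K_\ga$ consist of the sets $y$ such that $(y)_i\in\bigcup_{\beta<\ga}K_\beta$ for all but finitely many $i$. Put $K=\bigcup_{\ga<\gw_1}K_\ga$.

\begin{claim}\label{ideal}
$K$ is a coanalytic ideal which contains all finite sets and does not contain $S$. Moreover,
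\begin{equation}\label{fubini}
y\in K\iff(y)_i\in K\text{ for all but finitely many }i.\tag{$*$}
\end{equation}
\end{claim}

\begin{proof}
By induction, the $K_\ga$ form an increasing sequence of ideals not containing $S$. Finite sets are in $K_1$, and \eqref{fubini} follows from the regularity of $\gw_1$.

Call a nonempty tree $L\subset S$ a \emph{witness} for $y$ if each of its nodes has infinitely many immediate successors in $L$ and an extension in $y$. The empty set has no witness, and if $y$ has a witness then so do infinitely many $(y)_i$. By induction on $\ga$, no set in $K$ has a witness. If $y\notin K$, then by \eqref{fubini} the tree of those $u$ such that $\{v:u'\conc v\in y\}\notin K$ for all initial segments $u'$ of $u$ is a witness. Having a witness is an analytic condition.
\end{proof}

Being a theorem of ZFC, the claim also holds in generic extensions, with the same coanalytic definition of $K$. The next claim is a version of the classical theorem on iterated limits mentioned in the introduction.

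\begin{claim}\label{represent}
For every Borel function $h:X\to\gw$ and every injection $\ell:S\to\gw$ there is $g:S\times T\to\gw$ such that for all $x\in X$,
$$\{u\in S:g(u,x\rest\ell(u))\neq h(x)\}\in K.$$
\end{claim}

\begin{proof}
Let $\mathcal H$ be the class of functions $h$ for which this holds for every $\ell$. It contains the characteristic function of each $[t]$: let $g(u,s)=1$ if $t\subset s$, and $0$ otherwise. An error is then possible only for the finitely many $u$ with $\ell(u)<|t|$. Since $K$ is an ideal, $\phi(h_1,\dots,h_m)\in\mathcal H$ whenever $h_1,\dots,h_m\in\mathcal H$ and $\phi:\gw^m\to\gw$.

Suppose that $h_i\in\mathcal H$ and that for each $x$, $h_i(x)=h(x)$ for all large $i$. Given $\ell$, take $g_i$ for $h_i$ and the injection $u\mapsto\ell(i\conc u)$. Put $g(i\conc u,s)=g_i(u,s)$ and $g(\emptyset,s)=0$. For each $x$, all but finitely many sections of the set of errors are in $K$. So $h\in\mathcal H$ by \eqref{fubini}.

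It follows that the sets whose characteristic functions lie in $\mathcal H$ form a $\gs$-algebra containing the basic open sets. Hence $\mathcal H$ contains all Borel functions with finite range. An arbitrary Borel $h$ is the limit of the functions $\min(h,i)$.
\end{proof}

From now on fix a bijection $\ell:S\to\gw$ and use it to identify $\gw$ with $S$. Then $a(x)=\{u\in S:x\rest\ell(u)\in a\}$. Fix also a $\gs$-ideal $I$ on $X$ such that $P_I$ is proper, and write $J=\trace_K(I)$.

\begin{claim}\label{factorK}
$J$ is an ideal and $\iota_K$ is a dense embedding of $Q_J$ into $P_I*\dot R_K$.
\end{claim}

\begin{proof}
The set $\pi_K(a)$ is analytic. If some condition forces $\dot r$ into it, then it has a positive Borel subset by (P3). Conversely, any such subset forces $\dot r$ into it, by Shoenfield absoluteness. So $J=\{a:\ \Vdash a(\dot r)\in K\}$, which is an ideal. As in Claim~\ref{factor}, $\iota_K$ preserves order and incompatibility.

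Suppose $B\Vdash a(\dot r)\notin K$. Take $g$ from Claim~\ref{represent} for the characteristic function of $B$, and put $c=\{t:g(\ell^{-1}(|t|),t)=1\}$. Then $S\setminus c(x)\in K$ for $x\in B$, and $c(x)\in K$ for $x\notin B$. Hence $\|(a\cap c)(\dot r)\notin K\|=B$, and $\iota_K(a\cap c)\leq\langle B,a(\dot r)/K\rangle$.
\end{proof}

In a generic extension $V[r]$ write $\cA=\{a(r):a\in V\}$. This is an algebra of subsets of $S$, and $R_K$ is its quotient by $K$.

\begin{claim}\label{glue}
In $V[r]$, for every sequence $\langle y^i:i\in\gw\rangle$ of elements of $\cA$ there is $y\in\cA$ such that $(y\mathbin{\triangle}y^i)_i\in K$ for all $i$.
\end{claim}

\begin{proof}
Fix a condition $B$ and names $\dot y^i$. By (P2) there are a condition $C\subset B$, sets $a_{i,k}$ and Borel functions $h_i$ with $C\Vdash\dot y^i=a_{i,h_i(\dot r)}(\dot r)$ for all $i$. Take $g_i$ from Claim~\ref{represent} for $h_i$ and the injection $\ell_i(u)=\ell(i\conc u)$. Define $c\subset T$ by letting a node $t$ of length $\ell_i(u)$ belong to $c$ if and only if $t\in a_{i,g_i(u,t)}$, and leaving out the nodes of length $\ell(\emptyset)$. For all $x$ and $i$,
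$$\big(c(x)\mathbin{\triangle}a_{i,h_i(x)}(x)\big)_i\subset\{u:g_i(u,x\rest\ell_i(u))\neq h_i(x)\}\in K.$$
So $C$ forces that $y=c(\dot r)$ works.
\end{proof}

\begin{claim}\label{closedK}
In $V[r]$, the algebra $R_K$ is $\gs$-closed and atomless.
\end{claim}

\begin{proof}
A decreasing sequence of nonzero elements has representatives $z^0\supset z^1\supset\dots$ in $\cA\setminus K$. By \eqref{fubini} there are $i_0<i_1<\dots$ with $(z^n)_{i_n}\notin K$. Put $y^{i_n}=z^n$, and $y^i=\emptyset$ for all other $i$. Take $y$ from Claim~\ref{glue}. None of the sections $(y)_{i_n}$ is in $K$, so $y\notin K$. For each $n$ we have $(y\setminus z^n)_i\in K$ unless $i\in\{i_0,\dots,i_{n-1}\}$, so $y\setminus z^n\in K$. Thus $y/K$ is a nonzero lower bound.

Given $z\in\cA\setminus K$, split the set $\{i:(z)_i\notin K\}$ into two infinite parts. Put $y^i=z$ on the first part and $y^i=\emptyset$ elsewhere. For the resulting $y$, neither $z\cap y$ nor $z\setminus y$ is in $K$.
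\end{proof}

Claims~\ref{ideal}, \ref{factorK} and~\ref{closedK} prove Theorem~\ref{universal}, and Proposition~\ref{ch} then gives Theorem~\ref{sharp}(1). Note that if $I$ is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ and every positive analytic set has a positive Borel subset, then $J=\{a:\pi_K(a)\in I\}$ is coanalytic. It remains to prove Theorem~\ref{sharp}(4).

\begin{proposition}
There is a $\gs$-ideal $I$ on $X$ such that $P_I$ is c.c.c.\ and for no Borel ideal $K'$ on $\gw$ does the map $\iota_{K'}$ have dense range.
\end{proposition}

\begin{proof}
By a theorem of Miller \cite[Theorem 8.2]{miller95}, there is a countably generated c.c.c.\ complete Boolean algebra $\mathbb B$ of order $\gw_1$. That is, no countable set generates $\mathbb B$ in fewer than $\gw_1$ steps of taking complements and countable joins. Let $\dot s$ be a name for a binary sequence such that the values $\|\dot s(n)=1\|$ generate $\mathbb B$, and let $I$ be the associated ideal. By the c.c.c., the map $B\mapsto\|\dot s\in B\|$ is onto, so it identifies the Borel sets modulo $I$ with $\mathbb B$.

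Suppose that the complement of $K'$ is $\mathbf\Sigma^0_\xi$, where $\xi<\gw_1$. As $x\mapsto a(x)$ is continuous, all the sets $\pi_{K'}(a)$ are $\mathbf\Sigma^0_\xi$. If $\iota_{K'}$ had dense range, these sets would be dense in $\mathbb B$. By the c.c.c., every element of $\mathbb B$ would then be given by a $\mathbf\Sigma^0_\xi$ set. The basic open sets would thus generate $\mathbb B$ in countably many steps, a contradiction.
\end{proof}

\section{Open questions}

Three points are left undecided above.

\begin{question}
Suppose that $I$ is $G_\gd$-dense and $P_I$ is proper but does not have the Baire one reading of names. Does it follow in ZFC that $\qi$ collapses $\fc$ to $\aleph_0$ below some condition? This holds under CH by Claim~\ref{converse}, and outright for the ideal of Example~\ref{cohen}. Compare \cite[Question 5.5]{hz}.
\end{question}

\begin{question}
Is it consistent that the remainder for the meager or the null ideal is not equivalent to $\pomodfin$?
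\end{question}

\begin{question}
Can the ideal $K$ in Theorem~\ref{universal} be analytic?
\end{question}

\end{document}
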